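\documentclass[letterpaper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage,colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\act}{\Gamma\curvearrowright X}

\begin{document}
\title[Dynamical Complexity and the $L^p$ Assembly Map]{Dynamical Complexity and the $L^p$ Assembly Map: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
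\subjclass[2020]{19K56, 46L80, 47L10, 37B05}
\keywords{Dynamical complexity, $L^p$ operator crossed product, Eilenberg swindle, Baum-Connes conjecture}
\maketitle

\begin{abstract}
Chung showed by means of quantitative $K$-theory that the $L^p$ assembly map of an action with finite dynamical complexity is an isomorphism for every $p\in[1,\infty)$. We give a short proof that needs only the ordinary $K$-theory of Banach algebras. It consists of one Eilenberg swindle and one factorization of an invertible matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

Many computations in operator $K$-theory cut an object into pieces, and rely on a finiteness condition to ensure that the cutting stops. The prototype is Yu's proof of the coarse Baum-Connes conjecture for spaces of finite asymptotic dimension \cite{Yu98}, and the finite decomposition complexity of \cite{GTY} allows the cutting to be iterated. The pieces rarely give ideals, so the usual Mayer-Vietoris sequence is not available. The customary substitute is quantitative (or controlled) $K$-theory, in which every class carries parameters that must be followed through the argument.

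The corresponding condition for an action $\act$ of a countable discrete group on a compact Hausdorff space is finite dynamical complexity, due to Guentner, Willett, and Yu \cite{GWY}. It asks that the transformation groupoid can be reduced to relatively compact subgroupoids by repeatedly cutting in two, at any prescribed scale (Definition \ref{def:fdc}). For such actions they used controlled $K$-theory to prove the Baum-Connes conjecture with coefficients in $C(X)$, which also follows from Tu's theorem on amenable groupoids \cite{Tu}. Chung \cite{Chung} replaced the Hilbert spaces in their model of the assembly map by $L^p$ spaces. Using the quantitative $K$-theory for Banach algebras of \cite{ChungQ}, he obtained the following result, whose case $p=2$ is the theorem of \cite{GWY}.

\begin{thm}[\cite{Chung}; cf.\ Theorem \ref{thm:main}]\label{thm:intro}
If $\act$ has finite dynamical complexity, then its $L^p$ assembly map is an isomorphism for every $p\in[1,\infty)$.
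\end{thm}

Our purpose is to give a short proof of this theorem as stated, including $p=1$, groups with torsion, and non-metrizable $X$. We assume only textbook facts about the $K$-theory of Banach algebras. We keep the outline of \cite{GWY,Chung}: an obstruction algebra is attached to each open subgroupoid, and one shows that its $K$-theory vanishes in the relatively compact case and that vanishing is preserved by decompositions. Both steps become simpler, partly because we let the Rips parameter go to infinity at the outset.

For the first step, \cite{Chung} uses three Eilenberg swindles, a multiplier algebra, and its double along an ideal. We use one swindle, which delays time and contracts the Rips complex simultaneously. Swindles of this shape are known in controlled algebra, and ours is an operator version of one used by Bartels, L\"uck, and Reich \cite{BLR}.

For the second step, the closest earlier work is that of Willett \cite{Wil}. He proved a vanishing theorem for $C^*$-algebras with an approximate ideal structure, and observed that it removes controlled $K$-theory from the proof for $p=2$. His construction uses almost central positive contractions and is carried out only for $C^*$-algebras. Our Lemma \ref{lem:patch} is a form of the Banach algebra argument in \cite[Section 2]{Wil}, and goes back to Milnor's patching of projective modules \cite{Mil}. The idea of splitting $\diag(u,u^{-1})$ through elementary matrices is due to Oyono-Oyono and Yu \cite{OY}. The point here is that the splitting can be given by a polynomial of fixed degree, so that an \emph{arbitrary} partition of unity will do. No almost central elements or commutator estimates occur. The strong decomposability, expanded subgroupoids, and two-scale filtrations of \cite{GWY,Chung} are not needed either.

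Section 2 recalls the assembly map, and Section 3 the subalgebras attached to subgroupoids. Section 4 contains two lemmas on ordinary $K$-theory. The theorem is proved in Section 5, and Section 6 closes with some remarks.

\section{An $L^p$ assembly map}

Fix an action $\act$ as above, an exponent $p\in[1,\infty)$, and a proper length function $l$ on $\Gamma$. We put $\N=\{0,1,2,\dots\}$. For a finitely supported function $\xi$ on $\Gamma$, we write $|\xi|$ for its $\ell^1$ norm and $\xi k$ for its right translate, given by $(\xi k)(gk)=\xi(g)$.

Let $Z$ be the set of finitely supported probability vectors on $\Gamma$ with rational entries. Let $Z_s$ consist of those $z$ with $l(gh^{-1})\leq s$ for all $g,h\in\supp z$. Thus $Z_s$ is the set of rational points of the Rips complex $P_s(\Gamma)$. Points of $Z$ have finite stabilizers. Put
\[ Y=Z\times\N\times\Gamma,\qquad k\cdot(z,i,h)=(zk^{-1},i,kh), \]
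and let $\rho_k$ be the resulting isometry of $\ell^p(Y)$. We call $z$ the \emph{label} of $(z,i,h)$. An operator $T$ on $\ell^p(Y)$ has blocks $T_{y,z}\in B(\ell^p(\N\times\Gamma))$ indexed by pairs of labels.

\begin{defn}
Consider bounded functions $T:X\to B(\ell^p(Y))$, with the supremum norm, such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $T(kx)=\rho_kT(x)\rho_k^{-1}$ for all $k\in\Gamma$ and $x\in X$;
\item each $x\mapsto T(x)_{y,z}$ is norm continuous, and its values are compact operators;
\item the set $\Lambda_T=\{(y,z):T(x)_{y,z}\neq0\text{ for some }x\}$ consists of finitely many $\Gamma$-orbits.
\end{enumerate}
Those with $\Lambda_T\subset Z_s\times Z_s$ form an algebra $\C[\act;s]$, whose completion is the $L^p$ Roe algebra $B^p(\act;s)$. The Rips-propagation of $T$ is the supremum of $|y-z|$ over $(y,z)\in\Lambda_T$. Its $\Gamma$-propagation is the supremum of $l(gh^{-1})$ over $(y,z)\in\Lambda_T$, $g\in\supp y$, and $h\in\supp z$.
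\end{defn}

\begin{rem}
This is the algebra of \cite[Section 2]{Chung} in different notation. There, $T$ acts on $\ell^p(X\times Z_s\times\N\times\Gamma)$, and its blocks lie in $C(X)\otimes\mathcal K=C(X,\mathcal K)$, where $\mathcal K$ denotes the compact operators. Such an operator is the direct sum of its fibres $T(x)$, so the norms agree. In place of (R3), one asks there that the $\Gamma$-propagation be finite and that $\Lambda_T\cap(F\times F)$ be finite for each compact $F\subset P_s(\Gamma)$. This implies (R3), since finite $\Gamma$-propagation allows every pair in $\Lambda_T$ to be translated into one finite subcomplex. The converse holds because $\Gamma$ acts properly on $P_s(\Gamma)$.
\end{rem}

\begin{defn}
Let $\C_L[\act;s]$ consist of the bounded, uniformly continuous functions $a:[0,\infty)\to\C[\act;s]$ for which the $\Gamma$-propagation of $a(t)$ is bounded in $t$, and the Rips-propagation $\omega_a(t)$ of $a(t)$ tends to $0$ as $t\to\infty$. Its completion in the supremum norm is the $L^p$ localization algebra $B^p_L(\act;s)$. The $L^p$ assembly map is the map
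\[ \lim_{s\to\infty}K_*(B^p_L(\act;s))\to\lim_{s\to\infty}K_*(B^p(\act;s)) \]
induced by the evaluations $\epsilon_0(a)=a(0)$.
\end{defn}

We work inside the Banach algebra $M$ of all bounded functions from $[0,\infty)\times X$ to $B(\ell^p(Y))$. Put
\[ \A=\bigcup_{s\geq0}\{a\in\C_L[\act;s]:a(0)=0\}, \]
and let $A$ be the closure of $\A$ in $M$.

\begin{lem}\label{lem:obs}
If $K_*(A)=0$, then the $L^p$ assembly map is an isomorphism.
\end{lem}

\begin{proof}
The formula $\sigma(T)(t)=\max(1-t,0)T$ defines a bounded linear section of $\epsilon_0$ that takes $\C[\act;s]$ into $\C_L[\act;s]$. So $\epsilon_0$ is onto. Applying the projection $1-\sigma\epsilon_0$, we see that its kernel $A^s$ is the closure of $\{a\in\C_L[\act;s]:a(0)=0\}$. By continuity of $K$-theory, $\lim_sK_*(A^s)=K_*(A)=0$. Now take the direct limit of the six-term exact sequences.
\end{proof}

\section{Groupoids and dynamical complexity}

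The transformation groupoid $\Gamma\ltimes X$ is the set of triples $\gamma=(gx,g,x)$, topologized as $\Gamma\times X$, with product $(hgx,h,gx)(gx,g,x)=(hgx,hg,x)$. The source of $\gamma$ is $x$, and we set $l(\gamma)=l(g)$. We identify $X$ with the space of units. A subgroupoid $G$ is a subset closed under products and inverses, and $G^{(0)}=G\cap X$. Products of subsets are formed using all composable pairs, and a product of compact sets is compact. We abbreviate
\[ [g,h]_x=(gx,gh^{-1},hx), \]
so that $[g,k]_x[k,h]_x=[g,h]_x$ and $[g,h]_x^{-1}=[h,g]_x$.

\begin{defn}
The support of $a\in M$ is
\[ \supp a=\{[g,h]_x: a(t,x)_{y,z}\neq0,\ g\in\supp y,\ h\in\supp z\text{ for some }t,y,z\}. \]
For a subgroupoid $G$, not necessarily open, let $\A(G)$ consist of the $a\in\A$ whose support lies in a compact subset of $G$. Let $A(G)$ be its closure.
\end{defn}

If $(ab)(t,x)_{y,z}\neq0$, then $a(t,x)_{y,z'}$ and $b(t,x)_{z',z}$ are nonzero for some $z'$. Writing $[g,h]_x=[g,k]_x[k,h]_x$ with $k\in\supp z'$ gives
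\begin{equation}\label{eq:supp}
\supp(ab)\subset(\supp a)(\supp b).
\end{equation}
Hence $A(G)$ is an algebra, and $A(\Gamma\ltimes X)=A$. If $\supp a$ lies in a compact set, then the $\Gamma$-propagation of $a(t)$ is bounded by some $r$, and all labels that occur lie in $Z_{2r}$. So the parameter $s$ never has to be checked separately.

Call $V\in M$ \emph{diagonal} if it is uniformly continuous in $t$, each $V(t)$ satisfies (R1), the blocks $V(t,x)_{y,z}$ vanish for $y\neq z$, and the remaining blocks are norm continuous in $x$. For such $V$ and $a\in\A$, the elements $Va$ and $aV$ lie in $\A$, and their supports are contained in $\supp a$. In particular, multiplication by $V$ on either side preserves every $A(G)$.

\begin{defn}[\cite{GWY}]\label{def:fdc}
An open subgroupoid $G$ is decomposable over a class $\mathcal C$ of open subgroupoids if, for each $r\geq0$, there is an open cover $G^{(0)}=U_0\cup U_1$ such that each of the sets
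\[ G(U_i,r)=\{(gx,g,x)\in G:x\in U_i,\ l(g)\leq r\} \]
generates a member of $\mathcal C$. The action has finite dynamical complexity if $\Gamma\ltimes X$ belongs to the smallest class that contains the relatively compact open subgroupoids and contains every open subgroupoid decomposable over it.
\end{defn}

\section{Ordinary $K$-theory}

We use the standard properties of the $K$-theory of complex Banach algebras \cite{Bla}: homotopy invariance, matrix stability, continuity, the six-term sequence, Bott periodicity, and the identity $(\alpha+\alpha')_*=\alpha_*+\alpha'_*$ for homomorphisms whose images annihilate each other. We write $B^+$ for $B$ with a unit adjoined. Matrices are given the maximal row sum norm.

The first lemma is well known.

\begin{lem}\label{lem:rot}
Let $C$ be a closed subalgebra of $M$, and let $\alpha:B\to C$ be a bounded homomorphism of Banach algebras. Suppose that multiplication on either side by $V,V'\in M$ preserves $C$, and that $V'V\alpha(b)=\alpha(b)$ for all $b$. Then $b\mapsto V\alpha(b)V'$ is a homomorphism inducing $\alpha_*$ on $K$-theory.
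\end{lem}

\begin{proof}
For $0\leq\theta\leq\pi/2$, the maps
\[ b\mapsto\begin{pmatrix}\cos\theta\\ V\sin\theta\end{pmatrix}\alpha(b)\begin{pmatrix}\cos\theta& V'\sin\theta\end{pmatrix} \]
are homomorphisms into $M_2(C)$. They join $\diag(\alpha,0)$ to $\diag(0,V\alpha V')$.
\end{proof}

The second lemma takes the place of a Mayer-Vietoris sequence. In it, and in its application, we consider sequences whose index is omitted from the notation. We write $\xi\approx\eta$ if $\|\xi-\eta\|\to0$ along the sequence.

\begin{lem}\label{lem:patch}
Let $B$ be a Banach algebra, $u\in GL_n(B^+)$, and $Q=\diag(1_n,0_n)$. Suppose we are given sequences of closed subalgebras $B_0,B_1\subset B$ and $B_{01}\subset B_0\cap B_1$ with
\[ K_1(B_0)=K_1(B_1)=K_0(B_{01})=0, \]
and sequences $v_i\in GL_{2n}(B_i^+)$ and $f\in M_{2n}(B_{01})$ such that $v_0^{\pm1},v_1^{\pm1}$ are bounded and
\[ v_0v_1\approx\diag(u,u^{-1}),\qquad v_0^{-1}Qv_0\approx Q+f\approx v_1Qv_1^{-1}. \]
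Then $[u]=0$ in $K_1(B)$.
\end{lem}

\begin{proof}
Put $e_0=v_0^{-1}Qv_0$, $e_1=v_1Qv_1^{-1}$, and $q=Q+f$. Then $q$ is bounded and $q^2-q\approx0$. Far enough along the sequence, the binomial series therefore defines an idempotent
\[ e=\tfrac12+(q-\tfrac12)\bigl(1+4(q^2-q)\bigr)^{-1/2}\in Q+M_{2n}(B_{01}), \]
and $e\approx q\approx e_i$. The matrices
\[ z_0=e_0e+(1-e_0)(1-e),\qquad z_1=ee_1+(1-e)(1-e_1) \]
satisfy $z_i\in M_{2n}(B_i^+)$, $z_i\approx1$, $e_0z_0=z_0e$, and $ez_1=z_1e_1$. Replacing $v_0$ by $v_0z_0$ and $v_1$ by $z_1v_1$, we may assume that
\[ v_0^{-1}Qv_0=e=v_1Qv_1^{-1} \]
holds exactly, while still $v_0v_1\approx\diag(u,u^{-1})$. Now $v_0v_1$ commutes with $Q$, and its upper left corner $u'$ satisfies $u'\approx u$. Fix a term of the sequence for which $[u']=[u]$.

Since $K_0(B_{01})=0$, there are a scalar idempotent $Q'=\diag(1_m,0_{m'})$ and an invertible matrix $w$ over $B_{01}^+$ with $w^{-1}(e\oplus Q')w=Q\oplus Q'$. Both $(v_0\oplus1)w$ and $w^{-1}(v_1\oplus1)$ commute with $Q\oplus Q'$. Their compressions by this idempotent are thus invertible matrices $u_0$ over $B_0^+$ and $u_1$ over $B_1^+$, and $u_0u_1=u'\oplus1_m$. Hence $[u]=[u_0]+[u_1]=0$.
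\end{proof}

\section{Main theorem}

We treat relatively compact subgroupoids first, and then decompositions.

\subsection{Homotopy invariance}

\begin{prop}\label{prop:base}
If $G$ is a relatively compact open subgroupoid of $\Gamma\ltimes X$, then $K_*(A(G))=0$.
\end{prop}

Fix such a $G$. The set $\Sigma=\{g:(gx,g,x)\in G\text{ for some }x\}$ is finite, say with $D$ elements. Let $H$ be the subgroupoid generated by a compact set $K\subset G$. As $K$ varies, the algebras $A(H)$ form a directed family with dense union in $A(G)$. It is therefore enough to show that the inclusion $\iota:A(H)\to A(G)$ is zero on $K$-theory.

The idea is to view a label $z$ at time $\tau$ as the point $\tau z$ in the cone of non-negative vectors on $\Gamma$. The $n$th copy in the swindle delays time by $n$ and translates this point by $n\beta$, where $\beta$ is an invariant direction. The following lemma provides $\beta$.

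\begin{lem}\label{lem:kappa}
There is a continuous function $\kappa:\Gamma\ltimes X\to[0,1]$, with compact support contained in $G$, such that $\kappa=1$ on $H$ and $\kappa(\gamma\eta)=\kappa(\gamma)$ whenever $\eta\in H$ and the product is defined.
\end{lem}

\begin{proof}
Choose a continuous $\chi:\Gamma\ltimes X\to[0,1]$ with compact support in $G$ and with $\chi=1$ on $K\cup K^{-1}$. Put
\[ \kappa(\gamma)=\sup\{\chi(\gamma_1)\cdots\chi(\gamma_n):n\geq1,\ \gamma=\gamma_1\cdots\gamma_n\}. \]
Only factorizations inside $G$ contribute. In such a factorization the tails $\gamma_i\cdots\gamma_n$ lie in $G$ and have the same source, so they take at most $D$ values. If two tails agree, deleting the factors between them does not decrease the product. So we may restrict to $n\leq D$. It follows that $\kappa(gx,g,x)$ is the maximum of finitely many continuous functions of $x$, and that $\kappa$ vanishes outside the compact set $\bigcup_{n=1}^D(\supp\chi)^n\subset G$.

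Clearly $\kappa=1$ on $H$ and $\kappa(\gamma\eta)\geq\kappa(\gamma)\kappa(\eta)$. For $\eta\in H$ this gives $\kappa(\gamma\eta)\geq\kappa(\gamma)=\kappa(\gamma\eta\eta^{-1})\geq\kappa(\gamma\eta)$.
\end{proof}

For $z\in Z$ and $x\in X$, define $\beta_{z,x}:\Gamma\to[0,1]$ by
\[ \beta_{z,x}(g)=\min_{h\in\supp z}\kappa([g,h]_x). \]
This vector is continuous in $x$ and satisfies $\beta_{zk^{-1},kx}=\beta_{z,x}k^{-1}$. It is supported in the $D$-element set $\Sigma h$, for any $h\in\supp z$.

Suppose that $a\in\A(H)$ and $a(t,x)_{y,z}\neq0$. Then $[h,h']_x\in H$ for all $h,h'\in\supp y\cup\supp z$. By Lemma \ref{lem:kappa}, for any such $h$,
\begin{equation}\label{eq:beta}
\beta_{y,x}=\beta_{z,x}=\kappa([\,\cdot\,,h]_x),\quad\text{and this vector equals $1$ on }\supp y\cup\supp z.
\end{equation}

Labels must be rational, so we round coordinates to neighbouring integers in a continuous way. Let $\vartheta(\lambda)=\cos(\pi\lambda/2)$ for $|\lambda|\leq1$ and $\vartheta(\lambda)=0$ otherwise. Then $\sum_{m\in\N}\vartheta(\lambda-m)^2=1$ for $\lambda\geq0$. Let $W$ be the set of finitely supported functions $\Gamma\to\N$. For $m\in\N$, $w\in W$, and $\tau,r\geq0$, put
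\[ c_{m,w}(\tau,r,z,x)=\vartheta(\tau-m)\prod_{g\in\Gamma}\vartheta\bigl(r\beta_{z,x}(g)-w(g)\bigr). \]
These coefficients have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For fixed $(\tau,r,z,x)$, at most $2^{D+1}$ of them are nonzero, and their squares sum to $1$.
\item If $c_{m,w}(\tau,r,z,x)\neq0$, then $|m-\tau|<1$, $\supp w\subset\supp\beta_{z,x}$, and $|w-r\beta_{z,x}|\leq D$. If moreover $r=0$, then $w=0$.
\item They are continuous in $x$, and Lipschitz in $(\tau,r)$ with a constant depending only on $D$.
\end{enumerate}

The new label attached to $(m,w,z)$ is
\[ \ell(m,w,z)=\frac{(m+1)z+w}{m+1+|w|}\in Z. \]
Choose an injection $\nu:\N\times\N\times W\times Z\times\N\to\N$, and define
\[ j:\N\times\N\times W\times Y\to Y,\qquad j(n,m,w,(z,i,h))=\bigl(\ell(m,w,z),\,\nu(n,m,wh,zh,i),\,h\bigr). \]
The map $j$ is injective. It is equivariant when $k\in\Gamma$ fixes $n$ and $m$ and sends $w$ to $wk^{-1}$. Define operators on $\ell^p(Y)$ by
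\[ V_n(\tau,r,x)\delta_\eta=\sum_{m,w}c_{m,w}(\tau,r,z,x)\,\delta_{j(n,m,w,\eta)},\qquad z\text{ the label of }\eta. \]
Write $V_n^\top$ for the transposed matrix.

By the Schur test, a matrix with at most $N$ nonzero entries in each row and column, all of modulus at most $\varepsilon$, has norm at most $N\varepsilon$ on $\ell^p$. So (i) and (iii) show that $V_n$ and $V_n^\top$ are bounded and Lipschitz in $(\tau,r)$, with constants depending only on $D$. They satisfy (R1), and $V_n^\top V_n=1$ by (i).

For $a\in A(H)$, put $\phi_{n,r}(a)(t,x)=0$ if $t\leq r$, and
\[ \phi_{n,r}(a)(t,x)=V_n(\tau,r,x)\,a(\tau,x)\,V_n(\tau,r,x)^\top\qquad\text{if }\tau=t-r\geq0. \]
The two formulas agree at $t=r$ because $a(0)=0$. Finally, let
\[ \Phi_\theta(a)=\sum_{n\in\N}\phi_{n,n+\theta}(a)\qquad(0\leq\theta\leq1). \]
For each $t$ this is a finite sum.

\begin{lem}\label{lem:swindle}
The maps $\Phi_\theta$ form a homotopy of bounded homomorphisms from $A(H)$ to $A(G)$.
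\end{lem}

\begin{proof}
The $\phi_{n,r}$ are uniformly bounded homomorphisms into $M$. For different $n$ they live on the disjoint subsets $j(\{n\}\times\N\times W\times Y)$ of $Y$, so the norm of a sum over $n$ is the supremum of the norms. Also, $(r,t)\mapsto\phi_{n,r}(a)(t)$ is uniformly continuous, uniformly in $n$. Hence the $\Phi_\theta$ are uniformly bounded homomorphisms into $M$, and $\Phi_\theta(a)$ is norm continuous in $\theta$ and uniformly continuous in $t$. It satisfies (R1) and vanishes at $t=0$.

It remains to check (R2), (R3), the support, and the Rips-propagation of $\Phi_\theta(a)$, for $a\in\A(H)$. Fix $t$. The block $\Phi_\theta(a)(t,x)_{y',z'}$ is the sum of the terms
\begin{equation}\label{eq:term}
c_{m,w}(\tau,r,y,x)\,c_{m',w'}(\tau,r,z,x)\;J\,a(\tau,x)_{y,z}\,J'^\top
\end{equation}
over all tuples $(n,m,w,y,m',w',z)$ with $r=n+\theta<t$, $y'=\ell(m,w,y)$, and $z'=\ell(m',w',z)$. Here $\tau=t-r$, and $J,J'$ are coordinate embeddings of $\ell^p(\N\times\Gamma)$ into itself, determined by $j$ and independent of $x$.

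\emph{Conditions \textup{(R2)} and \textup{(R3)}.} The tuples for which \eqref{eq:term} is not identically zero in $x$ form finitely many $\Gamma$-orbits. Indeed, there are finitely many $n$, for each of them finitely many orbits of pairs $(y,z)$, and then by (ii) finitely many $m,w,m',w'$. This gives (R3). Labels have finite stabilizers, so each block is a finite sum of terms \eqref{eq:term}. This gives (R2).

\emph{Support.} Suppose that \eqref{eq:term} is nonzero at $x$, and let $\beta=\kappa([\,\cdot\,,h]_x)$ be the vector in \eqref{eq:beta}. By (ii) and \eqref{eq:beta}, both $y'$ and $z'$ are supported in $\supp\beta$. For $g\in\supp y'$ and $g'\in\supp z'$ we therefore have
\[ [g,g']_x=[g,h]_x[g',h]_x^{-1}\in(\supp\kappa)(\supp\kappa)^{-1}, \]
which is a fixed compact subset of $G$.

\emph{Rips-propagation.} For the same term, put $\xi=(m+1)y+w$ and $\xi'=(m'+1)z+w'$. We have $|y-z|\leq\omega_a(\tau)\leq2$ and $|\beta|\geq1$, so (ii) gives
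\begin{align*}
|\xi-\xi'|&\leq(m+1)|y-z|+|m-m'|+|w-w'|\leq\tau\omega_a(\tau)+2D+5,\\
|\xi|&=m+1+|w|\geq\tau+r|\beta|-D\geq t-D.
\end{align*}
Since $y'=\xi/|\xi|$ and $z'=\xi'/|\xi'|$, it follows for $t>D$ that
\[ |y'-z'|\leq\frac{2|\xi-\xi'|}{|\xi|}\leq\frac{2}{t-D}\Bigl(\sup_{0\leq\tau\leq t}\tau\omega_a(\tau)+2D+5\Bigr). \]
The right-hand side tends to $0$ as $t\to\infty$, because $\omega_a$ is bounded and tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
When $r=0$, only $w=0$ contributes, and $\ell(m,0,z)=z$. So $V(t,x)=V_0(t,0,x)$ and its transpose are diagonal elements of $M$. By Lemma \ref{lem:rot}, the homomorphism $\phi_{0,0}=V\iota(\cdot)V^\top$ maps into $A(G)$ and induces $\iota_*$.

Let $R$ send $\delta_{j(n,m,w,\eta)}$ to $\delta_{j(n+1,m,w,\eta)}$, and send all other basis vectors to $0$. Then $R$ and $R^\top$ are also diagonal, and $R^\top R\,\Phi_1(a)=\Phi_1(a)$. By construction,
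\[ \Phi_0=\phi_{0,0}+R\,\Phi_1(\cdot)R^\top, \]
and the images of the two summands annihilate each other. Lemmas \ref{lem:swindle} and \ref{lem:rot} now give $(\Phi_1)_*=(\Phi_0)_*=\iota_*+(\Phi_1)_*$. Hence $\iota_*=0$.
\end{proof}

\subsection{Mayer-Vietoris}

For a continuous function $\varphi:X\to[0,1]$, let $\hat\varphi\in M$ be the diagonal element whose block $\hat\varphi(t,x)_{z,z}$ is the scalar $\sum_gz(g)\varphi(gx)$. These operators are taken from \cite{GWY}. They are commuting contractions, and $\widehat{1-\varphi}=1-\hat\varphi$.

\begin{lem}\label{lem:cut}
Let $K=K^{-1}$ be a compact subset of $\Gamma\ltimes X$ containing the sources of its elements, and put $F=K\cap\supp\varphi\subset X$. If $a\in\A$ and $\supp a\subset K$, then $\supp(\hat\varphi a)\subset K^2FK$.
\end{lem}

\begin{proof}
Suppose that $(\hat\varphi a)(t,x)_{y,z}\neq0$. Then $a(t,x)_{y,z}\neq0$, and $\varphi(kx)\neq0$ for some $k\in\supp y$. Let $g\in\supp y$ and $h\in\supp z$. The three factors in
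\[ [g,h]_x=[g,h]_x\,[h,k]_x\,[k,h]_x \]
lie in $K$, and the source $kx$ of the middle one lies in $F$.
\end{proof}

\begin{prop}\label{prop:mv}
Let $G$ be an open subgroupoid of $\Gamma\ltimes X$. Suppose that for every $r\geq0$ there are an open cover $G^{(0)}=U_0\cup U_1$ and subgroupoids $G_0,G_1$ with $G(U_i,r)\subset G_i\subset G$ such that $A(G_0)$, $A(G_1)$, and $A(G_0\cap G_1)$ have zero $K$-theory. Then $K_*(A(G))=0$.
\end{prop}

\begin{proof}
Let $B$ be either $A(G)$ or $C_0(\R,A(G))$, and let $\mathcal B$ be the dense subalgebra $\A(G)$ or $C_0(\R)\odot\A(G)$, respectively. By Bott periodicity it suffices to show that $K_1(B)=0$ in both cases. The support of a matrix over $\mathcal B$ means the union of the supports of its entries (and of their values, in the second case). The operators $\hat\varphi$ act entrywise and pointwise.

Take $u\in GL_n(B^+)$ with $u-1\in M_n(B)$. Choose sequences $a,b$ in $M_n(\mathcal B)$ with $a\approx u-1$ and $b\approx u^{-1}-1$. For each term of the sequence, make the following choices.

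Let $K=K^{-1}\subset G$ be a compact set containing $\supp a$, $\supp b$, and the sources of its own elements. Take $U_i$ and $G_i$ from the hypothesis, with $r$ so large that $l\leq r$ on $K^{13}$. Let $B_0,B_1,B_{01}$ be the analogues of $B$ for $G_0,G_1,G_0\cap G_1$; they have zero $K$-theory. The compact sets $(K\cap X)\setminus U_0$ and $(K\cap X)\setminus U_1$ are disjoint. So there are continuous $\varphi_0,\varphi_1:X\to[0,1]$ with
\[ \varphi_0+\varphi_1=1,\qquad F_i:=K\cap\supp\varphi_i\subset U_i. \]

By a \emph{monomial} we mean a product of between one and twelve factors $a$ or $b$, each of which may be preceded by copies of $\hat\varphi_0$ and $\hat\varphi_1$. It has \emph{type $i$} if $\hat\varphi_i$ occurs in it. By Lemma \ref{lem:cut} and \eqref{eq:supp}, a monomial of type $i$ is supported in the compact set
\[ K^{13}F_iK^{13}=(K^{13}F_i)(K^{13}F_i)^{-1}. \]
This set lies in $G_i$, since $K^{13}F_i\subset G(U_i,r)$. Consequently, monomials of type $i$ lie in $M_n(B_i)$, and monomials of both types lie in $M_n(B_{01})$.

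Now consider the invertible matrix from Whitehead's lemma,
\[ \Omega(a,b)=\begin{pmatrix}1&1+a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1-b&1\end{pmatrix}\begin{pmatrix}1&1+a\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \]
The entries of $\Omega^{\pm1}$ are polynomials of degree at most three. Moreover, $\Omega(0,0)=1$ and $\Omega(u-1,u^{-1}-1)=\diag(u,u^{-1})$. Put
\[ v=\Omega(a,b),\qquad v_1=\Omega(\hat\varphi_1a,\hat\varphi_1b),\qquad v_0=vv_1^{-1}. \]
Since $\|\hat\varphi_1\|\leq1$, the sequences $v_i^{\pm1}$ are bounded, and $v_0v_1=v\approx\diag(u,u^{-1})$.

The entries of $v_1^{\pm1}-1$ are linear combinations of monomials of type $1$. Substituting $\hat\varphi_1=1-\hat\varphi_0$ shows that the entries of $v_1^{\pm1}-v^{\pm1}$ are linear combinations of monomials of type $0$. The same is then true of $v_0^{\pm1}-1$. All these monomials have at most six factors $a$ or $b$. In particular, $v_i\in GL_{2n}(B_i^+)$.

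With $Q=\diag(1_n,0_n)$, put $e_0=v_0^{-1}Qv_0$ and $e_1=v_1Qv_1^{-1}$. The entries of $e_i-Q$ are linear combinations of monomials of type $i$. Therefore
\[ f=\hat\varphi_0(e_1-Q)+\hat\varphi_1(e_0-Q) \]
involves only monomials of both types, and lies in $M_{2n}(B_{01})$. Finally,
\[ e_0-e_1=v_0^{-1}(Qv-vQ)v_1^{-1}\approx0,\qquad Q+f-e_1=\hat\varphi_1(e_0-e_1)\approx0. \]
Lemma \ref{lem:patch} applies and gives $[u]=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\act$ have finite dynamical complexity, and let $p\in[1,\infty)$. Then
\[ \lim_{s\to\infty}K_*\bigl(\ker(\epsilon_0:B^p_L(\act;s)\to B^p(\act;s))\bigr)=K_*(A)=0, \]
and the $L^p$ assembly map is an isomorphism.
\end{thm}

\begin{proof}
Let $\mathcal C$ be the class of open subgroupoids $G$ such that $K_*(A(H))=0$ for every open subgroupoid $H\subset G$. By Proposition \ref{prop:base}, it contains the relatively compact open subgroupoids.

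Suppose that $G$ is decomposable over $\mathcal C$, and let $H\subset G$ be an open subgroupoid. Given $r$, take $U_0,U_1$ as in Definition \ref{def:fdc}, and let $G_i\in\mathcal C$ be generated by $G(U_i,r)$. The sets $U_i\cap H^{(0)}$ cover $H^{(0)}$, and
\[ H(U_i\cap H^{(0)},r)\subset H\cap G_i. \]
Each of $H\cap G_0$, $H\cap G_1$, and their intersection is an open subgroupoid of $G_0$ or of $G_1$, so its algebra has zero $K$-theory. Proposition \ref{prop:mv} gives $K_*(A(H))=0$. Thus $G\in\mathcal C$.

It follows that $\Gamma\ltimes X\in\mathcal C$, so $K_*(A)=0$. Lemma \ref{lem:obs} and its proof give the remaining assertions.
\end{proof}

\section{Remarks and Questions}

\subsection{The choice of contraction}

The homotopy in \cite[Section 5.1]{Chung} moves points of the Rips complex towards the vertex given by the identity of $\Gamma$. That vertex need not be preserved by the subgroupoid, as one sees when $\Gamma$ is a nontrivial finite group and $X$ is a point. The direction $\beta_{z,x}$ is a continuous substitute for the barycentre of an orbit. This is why $\Phi_\theta(a)$ satisfies the invariance condition (R1).

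\subsection{The role of $p$}

The exponent enters the proof only through the Schur test and the fact that the norm of a block diagonal operator is the supremum of the norms of its blocks. The operators $V_n$ are not isometries in general, and they are given by the same matrices for all $p$. In particular, $p=1$ needs no separate treatment.

We have not compared the $K$-theory groups for different $p$, so the question in \cite[Section 6]{Chung} about the domain of the assembly map is not addressed here. Also, for $p=2$, Tu's theorem \cite{Tu} covers all amenable actions on compact metrizable spaces, whereas our argument depends on having decompositions.

\begin{qn}
For $p\neq2$, is the $L^p$ assembly map an isomorphism for every amenable action $\act$?
\end{qn}

\end{document}
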